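\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\psig}{\mathrm{P}\Sigma}
\newcommand{\opsig}{\mathrm{OP}\Sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\title[The cohomology of the group of partial conjugations]{The integral cohomology of the group of partial conjugations of a graph product}
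\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph product of groups and let $\psig(G)$ be the group generated by its partial conjugations. For a free group this is the group of loops. A classifying space for $\psig(G)$ is constructed and used to determine its cohomology ring, with a product formula for the Poincar\'e series. For right-angled Artin groups this proves the Generalized Brownstein--Lee Conjecture of Ardaiz Gal\'e and shows that the classifying space is formal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G$ be the graph product over $\Gamma$ of non-trivial groups $G_u$, $u\in V$. Call a pair $(u,C)$ an \emph{arrow} if $C$ is a component of $\Gamma\setminus\st(u)$, the complement of the star of $u$. For $g\in G_u$, the \emph{partial conjugation} $\alpha_{Cu}(g)$ sends $h$ to $g^{-1}hg$ for $h\in G_v$, $v\in C$, and fixes the other vertex groups. We write $\psig(G)$ for the subgroup of $\Aut(G)$ generated by the partial conjugations, and $\opsig(G)$ for its image in $\Out(G)$. If every $G_u$ is $\Z$, then $G$ is a right-angled Artin group and $\psig(G)$ is its pure symmetric automorphism group \cite{La}. If in addition $\Gamma$ has $n$ vertices and no edges, then $\psig(G)$ is the group of loops $\psig_n$.

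Jensen, McCammond and Meier \cite{JMM} proved that $\opsig_n$ has Poincar\'e series $(1+nz)^{n-2}$, and deduced the presentation of $H^*(\psig_n,\Z)$ conjectured by Brownstein and Lee \cite{BL}. Their work has been extended in two directions. Griffin \cite{Gri} computed the integral homology of $\psig(G)$ for free products of arbitrary groups. Ardaiz Gal\'e \cite{AG} treated right-angled Artin groups, using the complex he built with Mart\'inez-P\'erez \cite{AM}. He showed that the cohomology is free abelian and generated in degree one, and he expressed its ranks through a count of certain elements of a Whitehead poset. He also conjectured a presentation of the ring and verified it in degree two. As he notes, the rational form of his conjecture holds for the graphs satisfying the Koszulness criterion of Mart\'inez-P\'erez and Mendon\c{c}a \cite{MPM}.

Here we treat all graphs and all vertex groups. We define a subcomplex of a product of copies of the spaces $BG_u$ by explicit equations, and read off its cohomology from a family of generalized planted forests. An unbased version of this complex is the top of a tower of fibrations, with one stage for each set of vertices of $\Gamma$, whose fibers are the corresponding complexes for free products. The tower shows that our complex is a classifying space, and counting points in it factors the Poincar\'e series.

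To state the result, let $\lk(S)$ be the set of vertices adjacent to every vertex of $S\subset V$, so that $\lk(\emptyset)=V$. A component $C$ of $\Gamma\setminus S$ is \emph{full} if every vertex of $S$ has a neighbor in $C$. Let $k(S)$ be the number of full components. Given the Poincar\'e series $\p_u$ of the groups $G_u$, put
\[
\p_W=\sum_{\text{cliques }\sigma\subset W}\ \prod_{u\in\sigma}(\p_u-1)
\qquad\text{and}\qquad
\q=\prod_{S\subset V}\Bigl(\p_{\lk(S)}^{\,k(S)-2}\prod_{C\text{ full}}\p_{C\cap\lk(S)}\Bigr).
\]
The empty clique is included. The factor of $\q$ indexed by $S$ is $1$ unless $k(S)\ge2$.

\begin{mainthm}
For every graph product $G$, the complex $M$ of Definition~\ref{def:spaces} is a $K(\psig(G),1)$, and
\[
H_*(\psig(G),\Z)\cong\bigoplus_F\widetilde H_*\Bigl(\bigwedge_{(u,C)\in F}BG_u,\Z\Bigr),
\]
where $F$ runs over the $\Gamma$--forests of Definition~\ref{def:forest}. Let $R$ be $\Z$ or a field, and suppose that each $H_i(G_u,R)$ is finitely generated and free. Then:
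\begin{enumerate}
\item $H^*(\psig(G),R)$ is free over $R$, with Poincar\'e series $\p_V\,\q/\prod_{u\in V}\p_u$.
\item As an algebra it is the quotient of $\bigotimes_{(u,C)}H^*(G_u,R)$ by the relations
\begin{align*}
a_{uv}\,b_{vu}&=0 &&(u,v\text{ non-adjacent}),\\
(a_{uw}-a_{uv})(b_{vw}-b_{vu})&=0 &&(u,v,w\text{ pairwise non-adjacent}).
\end{align*}
Here $a\in\widetilde H^*(G_u,R)$ and $b\in\widetilde H^*(G_v,R)$, and $a_{uv}$ is the copy of $a$ in the factor $(u,C)$ with $v\in C$.
\item If the $G_u$ are abelian, then $H^*(\opsig(G),R)$ is free over $R$, with Poincar\'e series $\q/\prod_{\st(u)\ne V}\p_u$, and has the presentation given in Theorem~\ref{thm:ring}.
\end{enumerate}
\end{mainthm}

For the free group of rank $n\ge2$ only $S=\emptyset$ contributes. Thus $\q=(1+nz)^{n-2}(1+z)^n$, and part (3) becomes the Main Theorem of \cite{JMM}. For a general right-angled Artin group, part (2) is Conjecture~A of \cite{AG}.

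\begin{introcor}[The Generalized Brownstein--Lee Conjecture]
Let $G$ be a right-angled Artin group. Then $H^*(\psig(G),\Z)$ is the exterior algebra on one-dimensional classes $\alpha^*_{Cu}$, one for each arrow, modulo the following relations. For non-adjacent $u,v$, with arrows $(u,D)$ and $(v,E)$ such that $v\in D$ and $u\in E$,
\begin{enumerate}
\item $\alpha^*_{Du}\wedge\alpha^*_{Ev}=0$, and
\item $\alpha^*_{Cu}\wedge\alpha^*_{Cv}=\alpha^*_{Cu}\wedge\alpha^*_{Ev}+\alpha^*_{Du}\wedge\alpha^*_{Cv}$ for each common component $C$ of $\Gamma\setminus\st(u)$ and $\Gamma\setminus\st(v)$.
\end{enumerate}
\end{introcor}

\begin{rem}
The group $\psig_n$ is $1$--formal \cite{BP}, but Conner and Goetz \cite{CG} showed that its cohomology is not Koszul for $n\ge4$. They left open whether $K(\psig_n,1)$ is formal. Corollary~\ref{cor:formal} shows that it is, and likewise for every right-angled Artin group.
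\end{rem}

\begin{rem}
For free products, the complex $M$ and the decomposition of its homology are due to Griffin, and his asphericity theorem is the main outside result that we use. Subnormal series for automorphism groups of right-angled Artin groups, with automorphism groups of free products among the quotients, were found by Day and Wade \cite{DW19}. Our tower is a topological relative of these series.
\end{rem}

\begin{rem}
Without the freeness hypothesis we obtain the cohomology ring as the image of a restriction map (Corollary~\ref{cor:detect}), but not a presentation. We do not compute the cohomology of $\opsig(G)$ for non-abelian vertex groups, where the centers intervene: already $\opsig(G_1*G_2)\cong G_1/Z(G_1)\times G_2/Z(G_2)$.
\end{rem}

\section{$\psig(G)$ and the complexes $M$ and $N$}\label{sec:background}

We identify a set $W\subset V$ with the subgraph it induces, and write $G_W$ for the corresponding graph product. It is a retract of $G$. Two standard consequences of the normal form theorem \cite{Gre} will be needed. The centralizer of $G_v$ lies in $G_{\st(v)}=G_v\times G_{\lk(v)}$, and $G$ has trivial center if every $G_u$ does.

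Non-adjacent vertices are always understood to be distinct. For $v\notin\st(u)$, let $[v]_u$ be the component of $\Gamma\setminus\st(u)$ containing $v$, and abbreviate the arrow $(u,[v]_u)$ to $uv$. The following observation is well known; compare \cite[Lemma~2.1]{DW18}.

\begin{lem}\label{lem:comp}
Let $u,v$ be non-adjacent and let $(u,C)$ be an arrow with $v\notin C$. Then $C$ misses $\st(v)$, and so lies in a component $D$ of $\Gamma\setminus\st(v)$. If $u\notin D$, then $C=D$.
\end{lem}

\begin{proof}
Since $v\notin\st(u)$, a neighbor of $v$ in $C$ would force $v\in C$. If $u\notin D$, the same argument puts $D$ inside a component of $\Gamma\setminus\st(u)$, which must be $C$.
\end{proof}

\begin{defn}\label{def:spaces}
Let $Y=(Y_u)_{u\in V}$ be a family of pointed sets. For $y\in\prod_{(u,C)}Y_u$, denote the coordinate at $(u,C)$ by $y_u(C)$, or by $y_u(v)$ for any $v\in C$. Let $N=N(Y)$ be the set of $y$ such that
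\begin{equation}\label{eq:N}
y_u(w)=y_u(v)\quad\text{or}\quad y_v(w)=y_v(u)
\end{equation}
for all pairwise non-adjacent $u,v,w$. For $y\in N$, let $X(y)$ be the set of $x\in\prod_{u\in V}Y_u$ such that
\begin{equation}\label{eq:X}
x_u=y_u(v)\quad\text{or}\quad x_v=y_v(u)
\end{equation}
for all non-adjacent $u,v$. Put
\[
N^+=\{(y,x)\mid y\in N,\ x\in X(y)\}\qquad\text{and}\qquad M=\{y\in N\mid *\in X(y)\}.
\]
For a set $\D$ of arrows, $M^\D\subset M$ consists of the points whose coordinates in $\D$ equal $*$.

For simplicial sets $Y_u$ these constructions are applied in each degree. Whenever we speak of complexes, $Y_u$ is a simplicial $K(G_u,1)$ with a single vertex, such as the nerve $BG_u$.
\end{defn}

By Lemma~\ref{lem:comp}, condition \eqref{eq:N} is automatic unless $[w]_u=[w]_v$. So there is one condition for each non-adjacent pair $u,v$ and each common component $C$ of $\Gamma\setminus\st(u)$ and $\Gamma\setminus\st(v)$. We often use it in the following form:
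\begin{equation}\label{eq:useful}
\text{if }y_u(v)\ne y_u(w),\text{ then $v,w$ are non-adjacent and }y_v(w)=y_v(u).
\end{equation}
A point $y\in N$ restricts to a point of the analogous set for any induced subgraph $W$. We write $X_W(y)$ for the set \eqref{eq:X} attached to this restriction; $X_\emptyset(y)$ is a point. For the graph with $k$ vertices and no edges we write $N_k(Y_1,\dots,Y_k)$ for $N$.

Choosing one equation from each alternative exhibits $N$ and $N^+$ as finite unions of \emph{partial diagonals}, that is, subcomplexes on which certain coordinates agree. An intersection of partial diagonals is a partial diagonal. The same holds for $M$, if we also allow coordinates to be set equal to $*$.

For fixed $u$, the subproduct on the coordinates $y_u(C)$ lies in $M$. In particular each $g\in G_u$ gives a loop $e_{Cu}(g)$ in the coordinate $(u,C)$. These loops generate $\pi_1M$ and $\pi_1N$. Indeed there is only one vertex, every edge lies in a partial diagonal, and a partial diagonal is a product over $u$ of subcomplexes of these subproducts.

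\begin{thm}[Griffin \cite{Gri}]\label{thm:griffin}
Suppose that $\Gamma$ has no edges. Then $M$ is aspherical, and $e_{Cu}(g)\mapsto\alpha_{Cu}(g)$ defines an isomorphism $\pi_1M\to\psig(G)$.
\end{thm}

Griffin's proof rests on the contractibility theorem of McCullough and Miller \cite{McMi}. He calls $\psig(G)$ the Fouxe-Rabinovitch group, and states the result for his moduli space of cactus products. We identify that space with $M$ after Lemma~\ref{lem:points}.

\section{Indexing by forests}\label{sec:forests}

A point of $M$ is determined by a few of its coordinates, and these can be chosen freely. For a graph without edges the free coordinates are the edges of a planted forest. We begin with the corresponding notion for a general graph.

\begin{defn}\label{def:forest}
A set $\A$ of arrows defines a directed graph on $V$, with an edge $u\to v$ whenever $uv\in\A$. Write $u\succ_\A v$ if there is a directed path of positive length from $u$ to $v$. Call $\A$ \emph{acyclic} if there is no directed cycle. A \emph{$\Gamma$--forest} is an acyclic set of arrows that contains no pair $(u,C),(v,C)$ with $u,v$ non-adjacent.

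A \emph{$\Gamma$--order} is a strict partial order $\succ$ on $V$ such that:
\begin{itemize}
\item[(O1)] if $u\succ w$, then $w\notin\st(u)$ and $u\succ w'$ for all $w'\in[w]_u$;
\item[(O2)] if $u,v$ are non-adjacent and $u,v\succ w$, then $u$ and $v$ are comparable.
\end{itemize}
The \emph{arrows of $\succ$} are the $uw$ with $u\succ w$. Such an arrow $(u,C)$ is \emph{primitive} if there is no arrow $(v,C)$ of $\succ$ with $u\succ v$.
\end{defn}

\begin{lem}\label{lem:bijection}
The map $F\mapsto{\succ_F}$ is a bijection from $\Gamma$--forests to $\Gamma$--orders. Its inverse takes an order to its set of primitive arrows.
\end{lem}

\begin{proof}
The primitive arrows of a $\Gamma$--order form a $\Gamma$--forest, by (O2). They generate the order, because $uw$ is primitive whenever $u$ covers $w$.

Conversely, let $F$ be a $\Gamma$--forest and write $\succ$ for $\succ_F$. We claim:
\begin{equation}\label{eq:claim}
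\text{if }u\succ w,\text{ then }w\notin\st(u)\text{ and }(u',[w]_u)\in F\text{ for some }u'\preceq u.
\end{equation}
This is clear if $u\to w$. Otherwise $u\to v\succ w$, and by induction on the length of the path, $(v',[w]_v)\in F$ for some $v'\preceq v$. Acyclicity gives $u\notin[w]_v$. By Lemma~\ref{lem:comp} we have $w\notin\st(u)$, and either $v\in[w]_u$ or $[w]_u=[w]_v$. Take $u'=u$ in the first case and $u'=v'$ in the second. This proves \eqref{eq:claim}, and (O1) follows.

Suppose that (O2) fails for $u,v$, and let $w$ be maximal among the vertices below both. By (O1) and Lemma~\ref{lem:comp}, $[w]_u=[w]_v$; call this set $C$. Choose $u'\preceq u$ and $v'\preceq v$ with $(u',C),(v',C)\in F$. Then $u'$ and $v'$ are equal or adjacent, so by symmetry we may assume $u'\ne u$. Since $v\notin[u']_u$, Lemma~\ref{lem:comp} gives $u'\notin\st(v)$. Hence $v'\ne v$ and $u'\in[v']_v$. Thus $u'$ lies below both $u$ and $v$ and above $w$, a contradiction.

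By \eqref{eq:claim}, every primitive arrow lies in $F$. If $(u,C)\in F$ were not primitive, \eqref{eq:claim} would give $(v',C)\in F$ with $v'\prec u$. This is impossible, since comparable vertices are non-adjacent.
\end{proof}

Write $\overline F$ for the set of arrows of $\succ_F$. Note that $F'\subset\overline F$ implies $\overline{F'}\subset\overline F$, with equality only if $F'=F$.

\begin{lem}\label{lem:retraction}
For each $\Gamma$--forest $F$ there is a retraction $r\colon\overline F\to F$, preserving the initial vertex of each arrow, with the following properties.
\begin{enumerate}
\item A function $f$ on $\overline F$ factors through $r$ if and only if $f(uv)=f(uw)$ whenever $u\succ_Fv\succ_Fw$.
\item Put $r(e)=0$ for arrows $e\notin\overline F$. For non-adjacent $u,v$, either $r(uv)=0$ or $r(vu)=0$. For pairwise non-adjacent $u,v,w$, either $r(uw)=r(uv)$ or $r(vw)=r(vu)$.
\end{enumerate}
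\end{lem}

\begin{proof}
Fix $u$ and consider the components $C$ with $(u,C)\in\overline F$. Write $C\gg C'$ if $C\ne C'$ and $v\succ w$ for some $v\in C$, $w\in C'$. In that case $u\notin[w]_v$, so $[w]_v=C'$ by Lemma~\ref{lem:comp}, and $v$ lies above all of $C'$. It follows that $\gg$ is a strict partial order, whose maximal elements are the $C$ with $(u,C)$ primitive. By (O2), any two components above $C'$ are comparable. So there is a unique maximal $C$ equal to or above $C'$. Setting $r(u,C')=(u,C)$ gives (1).

The first assertion of (2) is antisymmetry. For the second, suppose $u\succ v$. If $v\succ w$ then $r(uw)=r(uv)$, and otherwise $r(vw)=0=r(vu)$. The case $v\succ u$ is symmetric. If $u,v$ are incomparable, then $r(uv)=r(vu)=0$, and one of $r(uw),r(vw)$ is $0$ by (O2).
\end{proof}

Let $Y^F=\prod_{(u,C)\in F}Y_u$. By part (2) of the lemma there is a map $\delta_F\colon Y^F\to M$, where $\delta_F(f)$ equals $f\circ r$ on $\overline F$ and $*$ elsewhere. Call $F$ \emph{$\D$--essential} if $\overline F\cap\D=\emptyset$.

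\begin{lem}\label{lem:points}
For pointed sets $Y_u$, the map $(F,f)\mapsto\delta_F(f)$ is a bijection onto $M^\D$ from the set of pairs in which $F$ is a $\D$--essential $\Gamma$--forest and $f\in Y^F$ has no coordinate equal to $*$.
\end{lem}

\begin{proof}
Given $y\in M$, write $u\succ v$ if $v\notin\st(u)$ and $y_u(v)\ne*$. If $u\succ v\succ w$, then $y_v(u)=*\ne y_v(w)$. By \eqref{eq:useful}, $u,w$ are non-adjacent and $y_u(w)=y_u(v)$. So $\succ$ is transitive. Property (O1) is clear, and (O2) follows from \eqref{eq:N}. Hence the set of coordinates where $y\ne*$ is $\overline F$ for a unique $F$, and $y=\delta_F(y|_F)$ by Lemma~\ref{lem:retraction}.
\end{proof}

When $\Gamma$ has no edges, every planted forest extends to a rooted tree by attaching all other roots to one of them. So $M$ is the union of the images of the $\delta_F$ for rooted trees $F$. This union is the image of Griffin's embedding of the moduli space of cactus products \cite[Section~2]{Gri}.

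Let $Y^{\wedge F}$ be the smash product of the factors of $Y^F$. There is a projection $M\to Y^F\to Y^{\wedge F}$. For $F=\emptyset$ we take this to be the map to the non-base point of $S^0$.

\begin{prop}\label{prop:split}
These projections induce an isomorphism
\[
H_*(M^\D)\cong\bigoplus_{F\ \D\text{--essential}}\widetilde H_*(Y^{\wedge F})
\]
with any constant coefficients, and likewise in cohomology.
\end{prop}

\begin{proof}
It suffices to show that the natural map $\Z[M^\D]\to\bigoplus_F\Z[Y^{\wedge F}]/\Z[*]$ is an isomorphism for pointed sets, since it is then an isomorphism of simplicial abelian groups for simplicial sets. The pairs $(F,f)$ of Lemma~\ref{lem:points} index a basis of each side. The image of $\delta_F(f)$ is $(F,f)$ plus terms $(F',f')$ with $\overline{F'}\subsetneq\overline F$. So the map is unitriangular.
\end{proof}

\section{Computing the homotopy type}\label{sec:homotopy}

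The goal of this section is the following.

\begin{prop}\label{prop:kpi1}
The complex $M$ is aspherical, and $e_{Cu}(g)\mapsto\alpha_{Cu}(g)$ defines an isomorphism $\pi_1M\to\psig(G)$.
\end{prop}

The maps that we use need not be Kan fibrations, so we work with a local form of a notion from \cite{Re}. Call a map of simplicial sets $E\to B$ \emph{sharp} if, for every simplex $\Delta^m\to B$ and every weak equivalence $J\to J'$ over $\Delta^m$, the map $J\times_BE\to J'\times_BE$ is a weak equivalence. Product projections are sharp, and sharpness is preserved by base change and by fiber products over $B$. By the gluing lemma it is also preserved by pushouts over $B$ along monomorphisms. In particular a finite union of subcomplexes is sharp over $B$ if they and all their intersections are.

By \cite[Lemma~1.4.B]{Wa}, if every map $\Delta^l\to\Delta^m$ over $B$ pulls back to a weak equivalence, then the fiber over a vertex is the homotopy fiber. Thus a sharp map has a long exact homotopy sequence.

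For $W\subset V$, let $c_W=\sum_\sigma\prod_{u\in\sigma}t_u$, where the sum is over the cliques of $W$.

\begin{lem}\label{lem:X}
The map $N^+\to N$ is sharp, and its fiber $X(*)$ is a $K(G,1)$ in which the coordinate $x_v$ carries $G_v$. For finite sets with $|Y_u|=1+t_u$, we have $|X(y)|=c_V$ for every $y\in N$.
\end{lem}

\begin{proof}
We induct on $|V|$, and begin with sets. Fix $y\in N$ and $u\in V$, and put $U=\lk(u)$. Let $B_1,\dots,B_s$ be a partition of $V\setminus\st(u)$ such that:
\begin{itemize}
\item[$(\dagger)$] $y_u$ is constant on each block, and vertices $v,w$ in different blocks are non-adjacent and satisfy $y_v(w)=y_v(u)$.
\end{itemize}
The level sets of $y_u$ form such a partition, by \eqref{eq:useful}.

Given $x$, call $v\notin\st(u)$ \emph{active} if $x_v\ne y_v(u)$, and \emph{inactive} otherwise. If $x\in X(y)$, then by \eqref{eq:X} and $(\dagger)$ all active vertices lie in one block. Moreover, if $B_i$ contains an active vertex, then $x_u=y_u(B_i)$. On the other hand, if $v$ is inactive, then condition \eqref{eq:X} for a pair $v,w$ is automatic in three cases:
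\begin{itemize}
\item $w\in\st(u)$, since then $[w]_v=[u]_v$;
\item $w$ lies in another block, by $(\dagger)$;
\item $w$ is inactive, by \eqref{eq:N} for the triple $v,w,u$.
\end{itemize}
So the points of $X(y)$ with no active vertex form a copy of $Y_u\times X_U(y)$. The points with $x_u=y_u(B_i)$ and no active vertex outside $B_i$ form a copy of $X_{U\cup B_i}(y)$. Hence $X(y)$ is the pushout of
\begin{equation}\label{eq:pushout}
Y_u\times X_U(y)\longleftarrow\coprod_{i=1}^sX_U(y)\longrightarrow\coprod_{i=1}^sX_{U\cup B_i}(y).
\end{equation}
On the $i$th summand the left map adjoins $x_u=y_u(B_i)$. The right map adjoins $x_v=y_v(u)$ for $v\in B_i$, and is injective. The count now follows from the identity $c_V=(1+t_u)c_U+\sum_i(c_{U\cup B_i}-c_U)$.

Next let $y$ be an $m$--simplex of the complex $N$. A partition satisfying $(\dagger)$ for $y$ also satisfies it for the image of $y$ under any simplicial operator. So \eqref{eq:pushout} presents $\Delta^m\times_NN^+$ as a pushout over $\Delta^m$. Its three corners are sharp by induction, and therefore $N^+\to N$ is sharp.

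Finally, for $y=*$ we may take $s\le1$. This gives
\[
X(*)=\bigl(Y_u\times X_U(*)\bigr)\cup_{X_U(*)}X_{V\setminus\{u\}}(*),
\]
which by induction and Whitehead's theorem on amalgams is a classifying space for $(G_u\times G_U)*_{G_U}G_{V\setminus\{u\}}=G$.
\end{proof}

Fix a maximal clique $\sigma$. For $u\notin\sigma$, the set $\sigma\setminus\st(u)$ is a non-empty clique, and we let $D_u$ be the component of $\Gamma\setminus\st(u)$ containing it. For $u\in\sigma$ with $\st(u)\ne V$, let $D_u$ be any component of $\Gamma\setminus\st(u)$. Put
\[
\D_0=\{(u,D_u)\mid\st(u)\ne V\}.
\]
This choice plays the role of the one--two convention in \cite{JMM}.

\begin{lem}\label{lem:section}
If $y\in N$ and $x_u=y_u(D_u)$ for all $u\notin\sigma$, then $x\in X(y)$.
\end{lem}

\begin{proof}
Let $u,v$ be non-adjacent, with $u\notin\sigma$ say, and pick $w\in\sigma\cap D_u$. Suppose that $x_u=y_u(w)$ differs from $y_u(v)$. By \eqref{eq:useful}, $v,w$ are non-adjacent, so $v\notin\sigma$ and $w\in D_v$. Also $x_v=y_v(w)=y_v(u)$.
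\end{proof}

\begin{lem}\label{lem:compare}
The assignment $e_{Cu}(g)\mapsto\alpha_{Cu}(g)$ defines homomorphisms $\rho\colon\pi_1M\to\Aut(G)$ and $\bar\rho\colon\pi_1N\to\Out(G)$. The complex $M$ is aspherical if and only if $N$ is. If every $G_u$ has trivial center, then $\ker\rho\cong\ker\bar\rho$.
\end{lem}

\begin{proof}
The map $N^+\to\prod_uY_u$, $(y,x)\mapsto x$, is a product projection on each partial diagonal, so it is sharp. Its fiber is $M$, and it has a section $d$ given by $y_u\equiv x_u$. The map $N^+\to N$ has a section by Lemma~\ref{lem:section}, taking $x_u=*$ for $u\in\sigma$. Hence $\pi_iM\cong\pi_iN^+\cong\pi_iN$ for $i\ge2$, and there are split exact sequences
\[
1\to\pi_1M\to\pi_1N^+\to\prod_uG_u\to1,\qquad 1\to G\to\pi_1N^+\to\pi_1N\to1.
\]
Let $\rho^+\colon\pi_1N^+\to\Aut(G)$ be the conjugation action.

Take $g\in G_u$ and $h\in G_v$. If $v\notin C$, the subproduct on the coordinates $y_u(C)$ and $x_v$ lies in $N^+$, so $e_{Cu}(g)$ commutes with $h$. If $v\in C$, the product of the diagonal $x_u=y_u(C)$ with the coordinate $x_v$ lies in $N^+$, so $g\,e_{Cu}(g)$ commutes with $h$. Thus $\rho^+(e_{Cu}(g))=\alpha_{Cu}(g)$, and $\rho^+$ induces $\rho$ and $\bar\rho$.

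The element $d(g)=g\prod_Ce_{Cu}(g)$ acts on $G_u$ as conjugation by $g$, and fixes the other vertex groups. Partial conjugations induce the identity on each quotient $G_u$ of $G$. So if the $G_u$ have trivial centers, then $\ker\rho^+\subset\pi_1M$, that is, $\ker\rho^+=\ker\rho$. In this case $G$ has trivial center, so its centralizer $\ker\rho^+$ maps isomorphically onto $\ker\bar\rho$.
\end{proof}

We now build the tower. The \emph{level} of an arrow $(u,C)$ is the set $\partial C$ of vertices outside $C$ with a neighbor in $C$. It lies in $\lk(u)$.

Fix $S\subset V$, and let $C_1,\dots,C_k$ be the full components of $\Gamma\setminus S$. Put $L=\lk(S)$ and $L_i=L\cap C_i$. Then $L$ is the disjoint union of the $L_i$, some of which may be empty. We record two facts.
\begin{itemize}
\item[(a)] The arrows of level $S$ are the $(u,C_j)$ with $u\in L_i$ and $i\ne j$.
\item[(b)] If $u,v\in L$ are non-adjacent, then the level of $uv$ contains $S$. It equals $S$ exactly when $u$ and $v$ lie in different $L_i$.
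\end{itemize}
For (a), if $(u,C)$ has level $S$, then $C$ is a full component and $u\in L\setminus C$. Conversely, for $u\in L_i$ we have $S\subset\st(u)\subset S\cup C_i$, so every other $C_j$ is a component of $\Gamma\setminus\st(u)$. For (b), each vertex of $S$ lies in $\st(u)$ and is adjacent to $v$; the rest follows from (a).

List the subsets of $V$ as $S_1,\dots,S_\ell$ in order of non-increasing size. By (b), the condition \eqref{eq:N} belonging to a common component $C$ involves only coordinates whose levels contain $\partial C$. We may therefore define $N^{(m)}$ using only the coordinates of levels $S_1,\dots,S_m$, and only the conditions with $\partial C\in\{S_1,\dots,S_m\}$. Forgetting coordinates gives a tower
\[
N=N^{(\ell)}\to\cdots\to N^{(1)}\to N^{(0)}=*.
\]

\begin{lem}\label{lem:tower}
Let $S=S_m$. For sets, the fiber of $N^{(m)}\to N^{(m-1)}$ over $y$ is
\[
N_k\bigl(X_{L_1}(y),\dots,X_{L_k}(y)\bigr).
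\]
For complexes, the map $N^{(m)}\to N^{(m-1)}$ is sharp.
\end{lem}

\begin{proof}
By (b), the coordinates $y_u(v)$ with $u,v\in L_i$ are present in $N^{(m-1)}$, and \eqref{eq:N} holds there for triples in $L_i$. So $X_{L_i}(y)$ is defined. By (a), the new coordinates form tuples $x_i(j)=(y_u(C_j))_{u\in L_i}$, one for each $i\ne j$.

The new conditions belong to a component $C_l$ and non-adjacent vertices $u\in L_i$, $v\in L_j$ with $i,j\ne l$. Those with $i=j$ say exactly that $x_i(l)\in X_{L_i}(y)$. For $i\ne j$ they say that
\[
y_u(C_l)=y_u(C_j)\quad\text{or}\quad y_v(C_l)=y_v(C_i)\qquad\text{for all }u\in L_i,\ v\in L_j.
\]
This holds if and only if $x_i(l)=x_i(j)$ or $x_j(l)=x_j(i)$, which is the condition defining $N_k$.

For complexes, the $X_{L_i}(y)$ are the fibers of a map $E_i\to N^{(m-1)}$. It is sharp, being a base change of the map of Lemma~\ref{lem:X} for the graph $L_i$. We have just shown that $N^{(m)}$ is a finite union of partial diagonals in a fiber product of copies of the $E_i$. These partial diagonals and their intersections are again such fiber products, so the union is sharp.
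\end{proof}

\begin{lem}\label{lem:centerless}
If every $G_u$ has trivial center, then $N$ is aspherical and $\bar\rho$ is injective.
\end{lem}

\begin{proof}
Consider the stage $S=S_m$. Its fiber over the base vertex is
\[
P=N_k\bigl(X_{L_1}(*),\dots,X_{L_k}(*)\bigr).
\]
This is a point if $k\le1$, so we need only consider stages with $k\ge2$. Put $L_i'=L_i$ if this set is non-empty, and otherwise put $L_i'=\{a_i\}$ for some $a_i\in C_i$. Define $P'$ like $P$, using the $L_i'$. Collapsing each $Y_{a_i}$ to a point retracts $P'$ onto $P$. Let
\[
L'=L_1'\cup\dots\cup L_k'\qquad\text{and}\qquad Q=G_{L'}=G_{L_1'}*\dots*G_{L_k'}.
\]
The free factors of $Q$ are non-trivial and have trivial centers. By Theorem~\ref{thm:griffin} and Lemmas \ref{lem:X} and~\ref{lem:compare}, $P'$ is aspherical and the homomorphism $\bar\rho_Q\colon\pi_1P'\to\Out(Q)$ is injective. So $P$ is aspherical. This holds at every stage, and hence every $N^{(m)}$ is aspherical.

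Let $K_m$ be the kernel of $\pi_1N\to\pi_1N^{(m)}$. Then $K_0=\pi_1N$, $K_\ell=1$ and $K_{m-1}/K_m\cong\pi_1P$. The last group is generated by the loops $e_{Cu}(g)$ of level $S_m$. By descending induction, $K_m$ is generated by the loops of levels $S_{m+1},\dots,S_\ell$, and none of these levels contains $S$.

It remains to show that any $\xi\in K_{m-1}\cap\ker\bar\rho$ lies in $K_m$. Write $\xi=\eta\xi'$, where $\eta$ is a word in loops of level $S$ and $\xi'\in K_m$. Partial conjugations preserve the kernel of the retraction $G\to Q$, so $\bar\rho$ induces a homomorphism $\pi_1N\to\Out(Q)$. By (a), it sends $\eta$ to $\bar\rho_Q(\eta)$, where the word $\eta$ is now read in $\pi_1P\subset\pi_1P'$. For a generator $e_{Cu}(g)$ of $K_m$ there are three cases.
\begin{itemize}
\item If $u\notin L'$, it acts trivially on $Q$.
\item If $u\in L_i$, then $C$ misses $L$ by (b), and misses $C_j$ for $j\ne i$ by (a). So $C$ misses $L'$, and again the action is trivial.
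\item If $u=a_i$, then each $C_j$ with $j\ne i$ is connected and misses $\st(u)$, so it lies in $C$ or misses $C$. The generator therefore conjugates some of the free factors of $Q$ by $g\in G_{a_i}$.
\end{itemize}
Thus $\xi'$ maps to $\bar\rho_Q(\theta)$ for some $\theta$ in the kernel of the retraction $\pi_1P'\to\pi_1P$. Since $\bar\rho(\xi)=1$ and $\bar\rho_Q$ is injective, $\eta\theta=1$. Retracting gives $\eta=1$ in $\pi_1P$, so $\xi\in K_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kpi1}]
If every $G_u$ has trivial center, apply Lemmas \ref{lem:compare} and~\ref{lem:centerless}. In general put $Y_u'=Y_u\vee S^1$. The groups $G_u'=G_u*\Z$ have trivial centers; let $G'$ be their graph product. Since $M(Y)$ is a retract of $M(Y')$, it is aspherical, and $\pi_1M(Y)$ embeds in $\Aut(G')$.

Let $\phi\in\Aut(G')$ be the image of $\xi\in\pi_1M(Y)$. It restricts to $\rho(\xi)$ on $G$. By induction on word length, $\phi$ acts on each $G_v'$ as conjugation by an element $w_v$ of the kernel of the retraction $G\to G_v$. If $\rho(\xi)=1$, then $w_v$ centralizes $G_v$. So $w_v$ lies in $G_v\times G_{\lk(v)}$, and hence in $G_{\lk(v)}$. It then centralizes $G_v'$, so $\phi=1$ and $\xi=1$. Thus $\rho$ is injective, and its image is $\psig(G)$ by definition.
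\end{proof}

\begin{cor}\label{cor:outer}
If every $G_u$ is abelian and $Y_u=BG_u$, then $M^{\D_0}$ is a $K(\opsig(G),1)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:section}, $M^{\D_0}$ consists of all $y\in N$ whose coordinates in $\D_0$ equal $*$. The $Y_u$ are simplicial abelian groups, and \eqref{eq:N} is unaffected by adding a constant to $y_u$. Therefore
\begin{equation}\label{eq:product}
N\cong M^{\D_0}\times\prod_{\st(u)\ne V}Y_u,
\end{equation}
where the second factor consists of the points with each $y_u$ constant. So $M^{\D_0}$ is aspherical. In the notation of Lemma~\ref{lem:compare}, its fundamental group is the quotient of $\pi_1N^+$ by $G\cdot d(\prod_uG_u)$.

Now $d(\prod_uG_u)$ acts trivially on $G$. By Proposition~\ref{prop:kpi1} it is the whole kernel of $\rho^+$, and the image of $\rho^+$ is $\psig(G)$. Since $\rho^+(G)=\Inn(G)$, the quotient is $\opsig(G)$.
\end{proof}

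\section{Computing ranks via separators}\label{sec:ranks}

Propositions \ref{prop:split} and~\ref{prop:kpi1} prove the first assertion of the Main Theorem, and reduce the computation of ranks to an enumeration of forests. Let
\[
f^\D=\sum_{F\ \D\text{--essential}}\ \prod_{(u,C)\in F}t_u
\qquad\text{and}\qquad
q=\prod_{S\subset V}\Bigl(c_{\lk(S)}^{\,k(S)-2}\prod_{C\text{ full}}c_{C\cap\lk(S)}\Bigr).
\]
Both are polynomials, since the factors with $k(S)\le1$ equal $1$. We compare them by evaluating the tower on finite sets.

\begin{lem}\label{lem:count}
We have
\[
f^\emptyset\cdot\prod_{u\in V}(1+t_u)=c_V\,q\qquad\text{and}\qquad f^{\D_0}\cdot\prod_{\st(u)\ne V}(1+t_u)=q.
\]
\end{lem}

\begin{proof}
It suffices to check these identities when the $t_u$ are non-negative integers. Let $Y_u$ be a cyclic group of order $1+t_u$, regarded as a pointed set. By Lemma~\ref{lem:points}, $|M^\D|=f^\D$, whatever base points are used. The fiber of $N^+\to\prod_uY_u$ over $x$ is the set $M$ formed with base points $x_u$. Counting $N^+$ in two ways, with Lemma~\ref{lem:X}, gives
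\begin{equation}\label{eq:twoways}
f^\emptyset\cdot\prod_{u\in V}(1+t_u)=c_V\,|N|.
\end{equation}

For the graph with $k\ge1$ vertices and no edges, $f^\emptyset$ enumerates planted forests by out-degrees. It equals $(1+t_1+\dots+t_k)^{k-1}$, by \cite[Theorem~5.3.4]{St}. So \eqref{eq:twoways} shows that, for non-empty finite sets $X_i$,
\[
|N_k(X_1,\dots,X_k)|=\Bigl(1+\sum_i(|X_i|-1)\Bigr)^{k-2}\prod_i|X_i|.
\]
Apply this to the fibers in Lemma~\ref{lem:tower}. There $|X_i|=c_{L_i}$, and $1+\sum_i(c_{L_i}-1)=c_L$ because no edge joins two different $L_i$. Hence the size of every fiber at stage $S$ is the factor of $q$ indexed by $S$, and $|N|=q$.

The first identity is now \eqref{eq:twoways}. The second follows from \eqref{eq:product}, which holds equally for abelian groups $Y_u$.
\end{proof}

Suppose that each $H_i(G_u,R)$ is finitely generated and free. By Proposition~\ref{prop:split} and the K\"unneth formula, $H^*(M^\D,R)$ is free, and its Poincar\'e series is $f^\D$ evaluated at $t_u=\p_u-1$. This substitution takes $c_W$ to $\p_W$ and $q$ to $\q$. Lemma~\ref{lem:count} therefore gives both Poincar\'e series in the Main Theorem.

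\begin{exmp}
Let $G$ be the right-angled Artin group of a tree with $n$ vertices, of which $m\ge2$ are not leaves. Let $d_1,\dots,d_m$ be the valences of these $m$ vertices. The only sets $S$ with $k(S)\ge2$ are the single non-leaf vertices, and one of valence $d$ contributes $(1+dz)^{d-2}(1+z)^d$ to $\q$. Since $\sum d_i=n+m-2$, the Poincar\'e series of $\opsig(G)$ is
\[
(1+z)^{m-2}\prod_{i=1}^m(1+d_iz)^{d_i-2}.
\]
\end{exmp}

\section{Computing the ring $H^*(\psig(G),R)$}\label{sec:ring}

We first study the proposed presentation by itself, in enough generality to apply it to differential forms as well as to cohomology. Let $A=(A_u)$ be a family of augmented graded-commutative $R$--algebras, with augmentation ideals $\bar A_u$. For $a\in\bar A_u$ and an arrow $e=(u,C)$, let $a_e$ be the copy of $a$ in the factor $e$ of $\bigotimes_{(u,C)}A_u$.

\begin{defn}
The algebra $\B^\D(A)$ is the quotient of $\bigotimes_{(u,C)}A_u$ by the following relations, where $a\in\bar A_u$ and $b\in\bar A_v$:
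\begin{itemize}
\item[(R1)] $a_{uv}b_{vu}=0$ for non-adjacent $u,v$;
\item[(R2)] $(a_{uw}-a_{uv})(b_{vw}-b_{vu})=0$ for pairwise non-adjacent $u,v,w$;
\item[(R3)] $a_e=0$ for $e=(u,C)\in\D$.
\end{itemize}
\end{defn}

In the presence of (R1), relation (R2) is equivalent to
\begin{equation}\label{eq:rewrite}
a_{uw}b_{vw}=a_{uw}b_{vu}+a_{uv}b_{vw}.
\end{equation}
A \emph{monomial with support $\A$} is a product of homogeneous elements $a_e$, one for each $e\in\A$. Let $\bar A^{\otimes\A}$ be the summand of the tensor product spanned by these monomials. The spanning argument below follows the outline used for free groups in \cite[Section~6]{JMM}.

\begin{lem}\label{lem:basis}
The natural map $\bigoplus_F\bar A^{\otimes F}\to\B^\D(A)$, where $F$ runs over the $\D$--essential $\Gamma$--forests, is an isomorphism.
\end{lem}

\begin{proof}
Consider a product $a_{uv}b_{vw}$. If $w\in\st(u)$, then $vw$ and $vu$ are the same arrow, and the product is zero by (R1). Otherwise it is a multiple of $a_{uw}$, by \eqref{eq:rewrite}. By induction, a product along a directed path from $u$ to $w$ is zero if $w\in\st(u)$, and is a multiple of some $a_{uw}$ otherwise. So a monomial with support $\A$ vanishes if $\A$ has a cycle. By (R3) it also vanishes if $u\succ_\A w$ for some $uw\in\D$.

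For acyclic $\A$, define the \emph{weight} of $(u,C)\in\A$ to be the number of vertices that neither lie in $C$ nor can be reached from $C$ by a directed path. Let $\mu(\A)$ be the sum of the weights. Suppose that $\A$ is not a $\Gamma$--forest, so that it contains $(u,C)$ and $(v,C)$ with $u,v$ non-adjacent. Using \eqref{eq:rewrite} with $w\in C$, a monomial with support $\A$ is a signed sum of two monomials. One has support
\[
\A'=(\A\setminus\{(u,C)\})\cup\{uv\},
\]
and the support of the other is obtained by exchanging the roles of $u$ and $v$.

We claim that $\mu(\A')<\mu(\A)$ if $\A'$ is acyclic. In $\A'$ there is a path $u\to v\to w$ for every $w\in C$. So $\succ_{\A'}$ contains $\succ_\A$, and no arrow of $\A\setminus\{(u,C)\}$ gains weight. Everything in or below $C$ in $\A$ lies below $v$ in $\A'$. Moreover $v$ itself counts towards the weight of $(u,C)$ in $\A$, by acyclicity, but not towards the weight of $uv$ in $\A'$. So the latter weight is strictly smaller than the former, which proves the claim. Induction on $\mu$ now shows that the map is surjective.

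For injectivity, let $F$ be $\D$--essential. By Lemma~\ref{lem:retraction}(2) there is an algebra map
\[
\B^\D(A)\to\bigotimes_{(u,C)\in F}A_u
\]
sending $a_e$ to $a_{r(e)}$ for $e\in\overline F$, and to $0$ otherwise. It is injective on $\bar A^{\otimes F}$, and it kills $\bar A^{\otimes F'}$ unless $\overline{F'}\subset\overline F$. Given a non-zero element of the direct sum, choose $F$ with $\overline F$ minimal among its non-zero components. The element has non-zero image under this map.
\end{proof}

The next theorem completes the proof of the Main Theorem.

\begin{thm}\label{thm:ring}
Let $R$ be $\Z$ or a field, suppose that each $H_i(G_u,R)$ is finitely generated and free, and put $A_u=H^*(G_u,R)$. Then
\[
H^*(\psig(G),R)\cong\B^\emptyset(A).
\]
If the $G_u$ are abelian, then $H^*(\opsig(G),R)\cong\B^{\D_0}(A)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:kpi1} and Corollary~\ref{cor:outer}, it suffices to show that $H^*(M^\D,R)\cong\B^\D(A)$. The coordinate projections give an algebra map $\bigotimes_{(u,C)}A_u\to H^*(M^\D,R)$, under which (R3) clearly holds.

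By \eqref{eq:N}, $M^\D$ is the union of a subcomplex on which $a_{uw}-a_{uv}$ vanishes and a subcomplex on which $b_{vw}-b_{vu}$ vanishes. So the cup product of these classes is zero, which is (R2). In the same way (R1) follows from \eqref{eq:X} with $x=*$. We obtain maps
\[
\bigoplus_F\bar A^{\otimes F}\longrightarrow\B^\D(A)\longrightarrow H^*(M^\D,R).
\]
The first is an isomorphism by Lemma~\ref{lem:basis}. The composite is an isomorphism by Proposition~\ref{prop:split} and the K\"unneth formula. Hence so is the second.
\end{proof}

When every $G_u$ is $\Z$, the tensor product is the exterior algebra on the classes $\alpha^*_{Cu}$ dual to the partial conjugations. Relation (R2) is vacuous unless $[w]_u=[w]_v$, by Lemma~\ref{lem:comp}. So (R1) and \eqref{eq:rewrite} are the two relations in the Corollary of the introduction, and the Generalized Brownstein--Lee Conjecture follows. (Conjugating by $g$ in place of $g^{-1}$, as in \cite{JMM} and \cite{AG}, changes the sign of every generator and leaves the relations unchanged.)

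For vertex groups with no hypothesis on their homology, the ring is still determined by restriction to product subgroups.

\begin{cor}\label{cor:detect}
For any graph product $G$ and any commutative coefficient ring, $H^*(\psig(G))$ is isomorphic to the image of the ring homomorphism
\[
H^*\Bigl(\prod_{(u,C)}G_u\Bigr)\longrightarrow\prod_FH^*\Bigl(\prod_{(u,C)\in F}G_u\Bigr)
\]
induced by the maps $\delta_F$.
\end{cor}

\begin{proof}
The homomorphism factors through $H^*(M)$. The map to $H^*(M)$ is onto by Proposition~\ref{prop:split}, since the projections to the $Y^{\wedge F}$ extend to the whole product. The composite of $\delta_F$ with the projection to $Y^{\wedge F'}$ is the trivial map unless $F'\subset\overline F$. For $F'=F$ it is the quotient $Y^F\to Y^{\wedge F}$, which is injective on cohomology. Choosing $\overline F$ minimal, as in Lemma~\ref{lem:basis}, shows that the map from $H^*(M)$ is injective.
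\end{proof}

Finally, as with Arnold's relations for the pure braid group, our relations already hold among differential forms. Recall that a space is \emph{formal} if its algebra $A_{PL}$ of rational polynomial forms is connected to its rational cohomology by quasi-isomorphisms of commutative differential graded algebras.

\begin{cor}\label{cor:formal}
Suppose that each $BG_u$ is formal and has finite Betti numbers. Then $K(\psig(G),1)$ is formal, and so is $K(\opsig(G),1)$ if the $G_u$ are abelian. In particular both spaces are formal for every right-angled Artin group $G$.
\end{cor}

\begin{proof}
For augmented differential graded algebras $A_u$ over $\Q$, the relations (R1)--(R3) generate a differential ideal, and the map of Lemma~\ref{lem:basis} is an isomorphism of complexes. Hence $\B^\D$ preserves quasi-isomorphisms.

Take $A_u=A_{PL}(Y_u)$, augmented at the vertex. On each simplex of $M^\D$, one of the two factors in each relation (R1) or (R2) pulls back to the zero form. So there is a map $\B^\D(A)\to A_{PL}(M^\D)$. It is a quasi-isomorphism by Lemma~\ref{lem:basis}, Proposition~\ref{prop:split} and the K\"unneth formula.

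Since $Y_u$ is formal, its minimal model maps quasi-isomorphically to both $A_u$ and $H^*(Y_u,\Q)$. These maps preserve augmentations, because the minimal model is connected. Applying $\B^\D$ connects $A_{PL}(M^\D)$ to an algebra with zero differential.
\end{proof}

\begin{rem}
By a theorem of Papadima and Yuzvinsky \cite{PY}, a connected formal space with finite Betti numbers has aspherical $\Q$--completion if and only if its rational cohomology is Koszul. Corollary~\ref{cor:formal} and the theorem of Conner and Goetz \cite{CG} therefore show that the $\Q$--completion of $K(\psig_n,1)$ is not aspherical for $n\ge4$.
\end{rem}

\end{document}
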